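\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\CatB}{\mathbf{Cat}/\B}
\newcommand{\Fib}{\mathbf{Fib}(\B)}
\newcommand{\SpFib}{\mathbf{SpFib}(\B)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ple}[1]{\langle #1\rangle}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{A direct proof of comonadicity for Grothendieck fibrations}
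\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Emmenegger, Mesiti, Rosolini and
Streicher: the 2-categories of cloven and of split fibrations over $\B$ are isomorphic to
those of pseudo-coalgebras and of strict coalgebras for a lax idempotent 2-comonad on
$\CatB$. A pseudo-coalgebra is a fibration because its structure map has a retraction up
to isomorphism, and so reflects cartesian arrows. Conversely, the fibred Yoneda lemma
determines all coherence data from the cleavage and reduces their axioms to one naturality
square. The proof uses neither the monadicity of fibrations, nor exponentiable functors,
nor any general theorem on 2-monads.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck fibrations describe categories that vary over a base category $\B$. Since the
work of \citet{Gray} and \citet{Street}, a cleavage has been understood as algebraic
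structure on a functor: the comma construction gives a 2-monad $\M$ on $\CatB$, with the
cloven fibrations as pseudo-algebras and the split ones as strict algebras. A detailed
verification takes up Chapter~9 of \citep{JY}. \citet{Kock13} gave an elementary account
for opfibrations, without spelling out the pseudo-algebra axioms. Recently, \citet{LNT}
treated strict algebras and normal pseudo-algebras directly, letting the base vary.

\citet[Theorem~3.4]{EMRS} discovered that a cleavage is also coalgebraic structure, for a
lax idempotent 2-comonad $\N$ on $\CatB$. Their proof, the simplest one known to us, is a
brief deduction from three substantial results. The exponentiability of opfibrations
\citep{Giraud,Conduche} provides a right 2-adjoint to $\M$. A theorem of \citet{Lauda},
which extends one of \citet{EM} and is sharpened from an equivalence to an isomorphism,
turns pseudo-coalgebras for that adjoint into pseudo-algebras for $\M$. The monadicity
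theorem then turns these into cloven fibrations. A direct approach to strict coalgebras is
outlined in \citep[Remark~4.3]{EMRS}. It stops at the verification that the candidate
liftings are cartesian, which is described there as lengthy.

We prove the whole theorem (Theorem~\ref{main}) without any of those three results. The
main point is that the missing verification takes a few lines
(Proposition~\ref{reflect}). The counit law of a pseudo-coalgebra says that its structure
map $\alpha$ has a retraction up to isomorphism, so $\alpha$ \emph{reflects} cartesian
arrows. The coassociativity law says that $\alpha$ takes the candidate liftings to
cartesian arrows. Hence they are cartesian. After this, a single universal property
(Proposition~\ref{yoneda}) gives lax idempotency and the correspondence on objects,
1-cells and 2-cells, in the pseudo and the strict case together.

The formulas for $\N$, the coalgebra attached to a cleavage and the candidate liftings all
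come from \citep[Remarks~3.6, 3.8 and~4.3]{EMRS}. The universal property is a form of
B\'enabou's fibred Yoneda lemma, see \citep[Section~3]{Streicher}. The idea that an
adjunction makes coherence automatic belongs to the theory of lax idempotent monads
\citep{Zoberlein,Kock95,KL} and of doctrinal adjunction \citep{Kelly}. Our contribution is
the reflection argument and the resulting short route to the theorem. We prove everything
that we use, beyond the first properties of cartesian arrows and of adjunctions.

\subsection*{Outline of the paper}

In Section~\ref{seccomonad}, we construct the 2-comonad $\N$ and recall the axioms for its
pseudo-coalgebras.

In Section~\ref{secproof}, we prove the comonadicity theorem.

In Section~\ref{secmonad}, we check that $\N$ is the right adjoint of $\M$, which is how
it was originally defined. That section serves only to match the two definitions.

\section{An explicit comonad for fibrations}\label{seccomonad}

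In this section, we fix the notation and construct the 2-comonad by hand.

Let $\B$ be a small category. We denote an object of $\CatB$ by its total category $\E$,
leaving the functor to $\B$ implicit. The 1-cells are the functors over $\B$. The 2-cells
are the natural transformations whose components are \emph{vertical}, that is, lie over
identities. We write $1$ for all identities, juxtaposition for whiskering, and a dot for
vertical composition of 2-cells.

Let $\E_v(d,e)$ be the set of arrows $d\to e$ over $v$. An arrow $g\colon e'\to e$ over
$f$ is \emph{cartesian} if all the maps $g\circ-\colon\E_v(d,e')\to\E_{fv}(d,e)$ are
bijective. We freely use three immediate consequences: isomorphisms are cartesian; for $g$
cartesian, $g\circ h$ is cartesian if and only if $h$ is; and vertical cartesian arrows
are invertible.

A \emph{cleavage} of $\E$ chooses, for each $e$ over $b$ and each $u\colon c\to b$, a
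cartesian arrow $\chi_{u,e}\colon u^*e\to e$ over $u$. It is a \emph{splitting} if
\begin{equation}\label{split}
\chi_{1,e}=1\qquad\text{and}\qquad\chi_{fu,e}=\chi_{f,e}\circ\chi_{u,f^*e}.
\end{equation}
The \emph{comparison arrows} of a 1-cell $H\colon\E\to\E'$ between cloven fibrations are
the unique vertical arrows $\theta_{e,u}\colon H(u^*e)\to u^*(He)$ such that
\begin{equation}\label{comparison}
\chi'_{u,He}\circ\theta_{e,u}=H\chi_{u,e}.
\end{equation}
The 2-category $\Fib$ consists of the cloven fibrations and the 1-cells that preserve the
cleavage up to isomorphism, meaning that their comparison arrows are invertible. The
2-category $\SpFib$ consists of the split fibrations and the 1-cells whose comparison
arrows are identities. Both contain all the 2-cells between their 1-cells.

We regard $\B/b$ as a category over $\B$ through the domain functor, and write
$[u,v]\colon uv\to u$ for its arrow given by $v$. For $f\colon c\to b$, we also write
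$f^*$ for precomposition with $f\circ-\colon\B/c\to\B/b$. Thus $(f^*X)(u)=X(fu)$ for a
functor $X$, and $(f^*\xi)_u=\xi_{fu}$ for a natural transformation $\xi$.

\begin{definition}[Emmenegger--Mesiti--Rosolini--Streicher]\label{defN}
Let $\E$ be in $\CatB$. An object of $N\E$ over $b$ is a 1-cell $X\colon\B/b\to\E$. An
arrow $Y\to X$ over $f$ is a pair $\ple{f,\xi}$ with $\xi\colon Y\To f^*X$ a 2-cell.
Composition is
\[
\ple{f,\xi}\circ\ple{h,\zeta}=\ple{fh,\,h^*\xi\cdot\zeta},
\]
and we identify the vertical arrow $\ple{1,\xi}$ with $\xi$. Postcomposition with 1-cells
and 2-cells makes $N$ a 2-functor on $\CatB$. Define $\eps\colon N\E\to\E$ and
$\delta\colon N\E\to N^2\E$ by
\begin{gather*}
\eps X=X(1),\qquad \eps\ple{f,\xi}=X[1,f]\circ\xi_1,\\
(\delta X)(u)=u^*X,\qquad(\delta X)[u,v]=\ple{v,1},\qquad
\delta\ple{f,\xi}=\ple{f,(u^*\xi)_u}.
\end{gather*}
\end{definition}

Since $\ple{f,1}\circ\ple{h,\zeta}=\ple{fh,\zeta}$, the arrows
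$\ple{f,1}\colon f^*X\to X$ are cartesian and form a splitting. We always equip $N\E$ with
this cleavage.

\begin{proposition}\label{comonad}
The triple $\N=(N,\delta,\eps)$ is a 2-comonad on $\CatB$.
\end{proposition}
\begin{proof}
For $\ple{f,\xi}\colon Y\to X$, naturality gives $\xi_1\circ Y[1,h]=X[f,h]\circ\xi_h$, so
$\eps$ is a functor. The equation $v^*u^*=(uv)^*$ shows that the family $(u^*\xi)_u$ is
natural and that $\delta$ is a functor. Both $\eps$ and $\delta$ are 2-natural in $\E$,
because evaluation and precomposition commute with postcomposition.

We have $\eps\delta=1$ because $1^*$ is the identity. We have $(N\eps)\delta=1$ because
$(u^*X)(1)=X(u)$, $(u^*X)[1,v]=X[u,v]$ and $(u^*\xi)_1=\xi_u$. Finally, $v^*u^*=(uv)^*$
gives $u^*\delta=\delta u^*$ on objects and on vertical arrows. So both $\delta\delta$ and
$(N\delta)\delta$ send $X$ to the functor $u\mapsto\delta(u^*X)$,
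$[u,v]\mapsto\ple{v,1}$, and send $\ple{f,\xi}$ to $\ple{f,(\delta(u^*\xi))_u}$.
\end{proof}

The following definition is dual to the usual one for 2-monads, see for instance
\citep{Lack}.

\begin{definition}\label{defcoalg}
A \emph{pseudo-coalgebra} for $\N$ is a 1-cell $\alpha\colon\E\to N\E$ with invertible
2-cells $\iota\colon\eps\alpha\To1$ and $\kappa\colon(N\alpha)\alpha\To\delta\alpha$ such
that
\begin{align}
\eps\kappa&=\alpha\iota,\tag{C1}\label{C1}\\
(N\eps)\kappa&=(N\iota)\alpha,\tag{C2}\label{C2}\\
(N\delta)\kappa\cdot(N\kappa)\alpha&=\delta\kappa\cdot(N^2\alpha)\kappa.\tag{C3}\label{C3}
\end{align}
A \emph{morphism} to $(\E',\alpha',\iota',\kappa')$ is a 1-cell $H\colon\E\to\E'$ with an
invertible 2-cell $\theta\colon(NH)\alpha\To\alpha'H$ such that
\begin{align}
\iota'H\cdot\eps\theta&=H\iota,\tag{M1}\label{M1}\\
\kappa'H\cdot(N\alpha')\theta\cdot(N\theta)\alpha&=\delta\theta\cdot(N^2H)\kappa.
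\tag{M2}\label{M2}
\end{align}
A \emph{transformation} $(H,\theta_H)\To(K,\theta_K)$ is a 2-cell $\sigma\colon H\To K$
such that
\begin{equation}
\alpha'\sigma\cdot\theta_H=\theta_K\cdot(N\sigma)\alpha.\tag{T}\label{T}
\end{equation}
These form a 2-category, in which morphisms compose by pasting. Requiring $\iota$,
$\kappa$ and $\theta$ to be identities gives the 2-category of \emph{strict coalgebras}.
\end{definition}

\section{A direct proof of comonadicity}\label{secproof}

In this section, we show that a pseudo-coalgebra carries a cleavage, and then that the
cleavage determines everything else. Call an object $X\colon\B/b\to\E$ of $N\E$
\emph{cartesian} if it sends every arrow to a cartesian arrow. For example, every object
of $N^2\E$ of the form $\delta X$ is cartesian.

\begin{proposition}\label{reflect}
If $(\E,\alpha,\iota,\kappa)$ is a pseudo-coalgebra, then $\alpha e$ is cartesian for
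every object $e$ of $\E$.
\end{proposition}
\begin{proof}
For $g\colon e'\to e$ over $f$, consider the diagram
\[
\begin{tikzcd}
\E_v(d,e')\arrow[r,"\alpha"]\arrow[d,"g\circ-"']
&(N\E)_v(\alpha d,\alpha e')\arrow[r]\arrow[d,"\alpha g\circ-"]
&\E_v(d,e')\arrow[d,"g\circ-"]\\
\E_{fv}(d,e)\arrow[r,"\alpha"']
&(N\E)_{fv}(\alpha d,\alpha e)\arrow[r]
&\E_{fv}(d,e)
\end{tikzcd}
\]
whose unlabelled maps apply $\eps$ and conjugate by $\iota$. By naturality of $\iota$, it
commutes and both rows compose to identities. A retract of a bijection is a bijection, so
$g$ is cartesian whenever $\alpha g$ is.

Now let $X=\alpha e$. Then $\kappa_e$ is a natural isomorphism
$\alpha\circ X\cong\delta X$. Since $\delta X$ sends every arrow to a cartesian arrow, so
does $\alpha\circ X$, and therefore so does $X$.
\end{proof}

The next proposition is the form of the fibred Yoneda lemma that we need. Notice that the
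object $Y$ in it need not be cartesian.

\begin{proposition}\label{yoneda}
Consider the pairs $(\alpha,\iota)$ in which $\alpha\colon\E\to N\E$ is a 1-cell with
every $\alpha e$ cartesian, and $\iota\colon\eps\alpha\To1$ is an invertible 2-cell. The
formula
\[
\chi_{u,e}=\iota_e\circ(\alpha e)[1,u]
\]
defines a bijection from these pairs to the cleavages of $\E$.

For each such pair, $\eps\dashv\alpha$ in $\CatB$ with counit $\iota$. The arrow
$\ple{f,\xi}\colon Y\to\alpha e$ that corresponds to $g\colon\eps Y\to e$ over $f$ is
determined by
\begin{equation}\label{lift}
\chi_{fu,e}\circ\xi_u=g\circ Y[1,u].
\end{equation}
\end{proposition}
\begin{proof}
The formula clearly gives a cleavage. Conversely, fix a cleavage $\chi$. A pair inducing
it must satisfy
\[
(\alpha e)(u)=u^*e,\qquad\chi_{u,e}\circ(\alpha e)[u,v]=\chi_{uv,e},\qquad
\iota_e=\chi_{1,e}.
\]
As the chosen liftings are cartesian, these equations define a unique object $\alpha e$ of
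$N\E$, which is cartesian, and a vertical isomorphism $\iota_e$. These data give back
$\chi$.

Let $g\colon\eps Y\to e$ lie over $f$. For an arrow $\ple{f,\xi}\colon Y\to\alpha e$, the
equation $\iota_e\circ\eps\ple{f,\xi}=g$ is the case $u=1$ of \eqref{lift}. It implies the
other cases, by precomposition with $Y[1,u]$ and naturality of $\xi$. On the other hand,
\eqref{lift} has exactly one vertical solution $\xi_u$ for each $u$. These solutions are
natural, because $\xi_u\circ Y[u,v]$ and $(\alpha e)[fu,v]\circ\xi_{uv}$ both lie over $v$
and both give $g\circ Y[1,uv]$ when composed with $\chi_{fu,e}$.

So $\iota_e$ is a universal arrow from $\eps$ to $e$. Hence $\alpha$ extends in exactly
one way to a functor for which $\iota$ is natural, and this functor is right adjoint to
$\eps$. Arrows that correspond under the adjunction lie over the same arrow of $\B$, so
$\alpha$ is over $\B$ and the unit is vertical.
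\end{proof}

By the adjunction, sending a 2-cell $\phi\colon G\To\alpha H$ to its \emph{transpose}
\[
\iota H\cdot\eps\phi\colon\eps G\To H
\]
is a bijection. The cleavage of $N\E$ corresponds to the pair $(\delta,1)$, so the
transpose of a 2-cell $\phi\colon G\To\delta H$ is just $\eps\phi$.

\begin{proposition}\label{laxidem}
The 2-comonad $\N$ is lax idempotent, that is, $\eps N\dashv\delta$ with identity counit.
\end{proposition}
\begin{proof}
Proposition~\ref{yoneda} for the pair $(\delta,1)$ gives the adjunction at each $\E$. The
units $\lambda_\E$ form a modification, since $(N^2H)\lambda_\E$ and
$\lambda_{\E'}(N^2H)$ both transpose to the identity, for every $H\colon\E\to\E'$.
\end{proof}

\begin{theorem}[Emmenegger--Mesiti--Rosolini--Streicher]\label{main}
There is an isomorphism of 2-categories, over $\CatB$, from the pseudo-coalgebras for the
lax idempotent 2-comonad $\N$ to $\Fib$. It restricts to an isomorphism from the strict
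coalgebras to $\SpFib$.
\end{theorem}
\begin{proof}
Let $\E$ and $\E'$ be cloven fibrations, with corresponding pairs $(\alpha,\iota)$ and
$(\alpha',\iota')$.

\smallskip\noindent\emph{Axiom \eqref{M1} determines $\theta$.}
Let $H\colon\E\to\E'$ be any 1-cell. The axiom says that the transpose of $\theta$ is
$H\iota$, so exactly one 2-cell $\theta_H$ satisfies it. For $Y=H\circ\alpha e$ and
$g=H\iota_e$, equation \eqref{lift} becomes \eqref{comparison}. Thus the components of
$\theta_H$ are the comparison arrows of $H$, and $\theta_H$ is invertible, or an identity,
exactly when all of them are.

\smallskip\noindent\emph{Axiom \eqref{C1} determines $\kappa$.}
This axiom is \eqref{M1} for the 1-cell $\alpha\colon\E\to N\E$, so its only solution is
$\kappa=\theta_\alpha$. Write $\alpha(\chi_{f,e})=\ple{f,\xi}=\ple{f,1}\circ\xi$, so that
$\xi$ is the comparison arrow of $\alpha$ at $(e,f)$. Equation \eqref{lift} for
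$Y=\alpha(f^*e)$ and $g=\chi_{f,e}\circ\iota_{f^*e}$ reads
\[
\chi_{fu,e}\circ\xi_u=\chi_{f,e}\circ\chi_{u,f^*e}.
\]
The right-hand side is cartesian, so each $\xi_u$ is invertible, and hence so is $\kappa$.
Recalling that $\iota_e=\chi_{1,e}$, we also see that $\iota$ and $\kappa$ are both
identities exactly when \eqref{split} holds.

\smallskip\noindent\emph{The other axioms are automatic.}
For any 2-cell $\tau\colon F\To G$ between 1-cells out of $\E$, naturality at the arrows
$\iota_e$ gives
\begin{equation}\label{nat}
G\iota\cdot\tau\eps\alpha=\tau\cdot F\iota.
\end{equation}
With $\theta$, $\kappa$ and $\kappa'$ as just determined, we transpose both sides of each
axiom. Using \eqref{C1}, \eqref{M1}, the 2-naturality of $\eps$ and the naturality of
$\iota'$, we obtain the following.
\begin{align*}
&\text{\eqref{C2}, left:}&&
\iota\cdot\eps\eps\kappa=\iota\cdot\eps\alpha\iota,\\
&\text{\eqref{C2}, right:}&&
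\iota\cdot\iota\eps\alpha;\\[1ex]
&\text{\eqref{M2}, left:}&&
\alpha'\iota'H\cdot\alpha'\eps\theta\cdot\theta\eps\alpha
=\alpha'H\iota\cdot\theta\eps\alpha,\\
&\text{\eqref{M2}, right:}&&
\theta\cdot(NH)\eps\kappa=\theta\cdot(NH)\alpha\iota;\\[1ex]
&\text{\eqref{T}, left:}&&
\iota'K\cdot\eps\alpha'\sigma\cdot\eps\theta_H
=\sigma\cdot\iota'H\cdot\eps\theta_H=\sigma\cdot H\iota,\\
&\text{\eqref{T}, right:}&&
\iota'K\cdot\eps\theta_K\cdot\sigma\eps\alpha=K\iota\cdot\sigma\eps\alpha.
\end{align*}
In each case the two transposes agree by \eqref{nat}, for $\tau=\iota$, $\theta$ and
$\sigma$ respectively. So \eqref{C2} holds, \eqref{M2} holds for every 1-cell $H$, and
\eqref{T} holds for every 2-cell $\sigma$. Finally, \eqref{C3} is \eqref{M2} for
$H=\alpha$, since the split fibration $N\E$ has $\alpha'=\delta$ and $\kappa'=1$.

\smallskip
By Propositions~\ref{reflect} and~\ref{yoneda}, the pair $(\alpha,\iota)$ of any
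pseudo-coalgebra corresponds to a cleavage. We have shown that every cleavage arises from
exactly one pseudo-coalgebra, that a 1-cell underlies a morphism if and only if it is in
$\Fib$, and then only one, and that every 2-cell between morphisms is a transformation.
Therefore
\[
(\E,\alpha,\iota,\kappa)\mapsto(\E,\chi),\qquad(H,\theta)\mapsto H,\qquad
\sigma\mapsto\sigma
\]
is a 2-functor to $\Fib$ that is bijective on objects, 1-cells and 2-cells. By the first
two steps, it matches the strict coalgebras and their strict morphisms with the objects
and 1-cells of $\SpFib$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{reflect} does not use \eqref{C1}--\eqref{C3}. So, given
$\alpha$ and an invertible $\iota\colon\eps\alpha\To1$, the mere existence of a vertical
isomorphism $(N\alpha)\alpha e\cong\delta\alpha e$ for each $e$ implies that
$(\alpha,\iota)$ extends to a unique pseudo-coalgebra.
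\end{remark}

\section{Recovering the adjunction with the monad}\label{secmonad}

In this section, we confirm that Theorem~\ref{main} concerns the same 2-comonad as
\citep[Theorem~3.4]{EMRS}, where $\N$ is introduced as the right adjoint of $\M$ and the
explicit formulas are derived afterwards.

The objects of the comma category $M\E$ over $c$ are the pairs $(u,e)$ with
$u\colon c\to b$ and $e$ over $b$. An arrow $(v,g)\colon(u',e')\to(u,e)$ over $v$ is given
by an arrow $g\colon e'\to e$ over some $f$ with $fu'=uv$. The unit and the multiplication
of $\M$ are
\[
\eta e=(1,e),\quad\eta g=(f,g),\qquad\mu(v,(u,e))=(uv,e),\quad\mu(w,(t,g))=(w,g).
\]

\begin{proposition}[Emmenegger--Mesiti--Rosolini--Streicher]
There is a 2-adjunction $M\dashv N$ under which $\eps$ and $\delta$ are the mates of
$\eta$ and $\mu$.
\end{proposition}
\begin{proof}
Define $\ev\colon MN\E\to\E$ by $\ev(u,X)=X(u)$, sending an arrow
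$(v,\ple{f,\xi})\colon(u',Y)\to(u,X)$ to $X[u,v]\circ\xi_{u'}$. It is a functor by
naturality of $\xi$, and it is 2-natural in $\E$. The functor $S\mapsto\ev\circ MS$, from
1-cells $\E'\to N\E$ to 1-cells $M\E'\to\E$, has an inverse given by currying. This sends
$G$ to the 1-cell
\[
e\mapsto G(-,e),\qquad g\mapsto\ple{f,G(1,g)}\quad\text{for $g$ over $f$},
\]
and a 2-cell $\sigma$ to the one with components $\sigma_{(-,e)}$. The two constructions
are mutually inverse because $(v,g)=(v,1)\circ(1,g)$. So $M\dashv N$ with counit $\ev$.

The claim about mates amounts to the equations
\[
\eps=\ev\circ\eta\qquad\text{and}\qquad\ev\circ M\ev\circ M^2\delta=\ev\circ\mu.
\]
The first is the definition of $\eps$. Both sides of the second send $(v,(u,X))$ to
$X(uv)$, and send an arrow $(w,(t,\ple{f,\xi}))\colon(v',(u',Y))\to(v,(u,X))$ to
$X[uv,w]\circ\xi_{u'v'}$.
\end{proof}

\end{document}
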